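\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Prop}[Thrm]{Proposition}
\newtheorem{Cor}[Thrm]{Corollary}
\newtheorem{Assu}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Co}{\mathsf C}
\newcommand{\Cov}{\mathrm{Cov}}
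\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\otimes_{op}}
\newcommand{\opt}{\otimes_{op}^{\top}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\toD}{\stackrel{\mathcal D}{\rightarrow}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Sharp Conditions for the Functional Frequency Domain Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frequency domain bootstrap of Rademacher, Kreiss and Paparoditis for spectral mean operators depends on a projection dimension $m$ and a subsample length $b$. Its consistency was stated under eight moments, an injective spectral density operator, $b^3/n\to0$, and a bound on $m$ in terms of eigenvalue gaps. We determine the exact range of validity, assuming four moments and summable cumulant operators of orders two and four. No condition on gaps or injectivity is needed, and $m$ may grow at any rate, depend on the data, or be infinite. The bootstrap has the correct Gaussian limit for all $b\to\infty$ with $b/n\to0$ if and only if a scalar law of large numbers holds for squared block statistics. Convergence then holds in nuclear norm and in Wasserstein distance. For strongly mixing processes, consistency over this range is equivalent to the central limit theorem for the original statistic. For ergodic processes this equivalence is false: for every prescribed sequence of subsample lengths there is a white noise whose sums of squares are exactly chi-squared and for which the bootstrap fails. The ranges of $m$ and $b$ cannot be enlarged.
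\end{abstract}

\noindent{\bf MSC:} Primary 62F40, 62M15; secondary 62M10.\\
{\bf Keywords:} Spectral mean operator, periodogram operator, frequency domain bootstrap, subsampling, nuclear norm, Wasserstein distance.

\section{Introduction}

Many statistics of a functional time series are integrated periodogram operators. Sample autocovariance operators and the empirical spectral distribution operator are examples. Such spectral means are asymptotically Gaussian under weak dependence \cite{RKP24}, but the limiting covariance contains the fourth order spectral density operator, which is hard to estimate. Resampling is therefore a natural tool.

Classical frequency domain methods draw independent pseudo periodograms \cite{FH92,DJ96} and miss the fourth order term. For real-valued series this was repaired in \cite{MPK20} by a variance correction computed from subsamples, and the multivariate case was treated in \cite{MP23}. The moment and block length conditions of the real-valued theory were relaxed in \cite{YKN23}. In the version of that approach for real-valued lattice data \cite{BNB25}, four moments and the full range of block sizes suffice, provided that the statistics of two distant blocks are asymptotically normal and independent and that periodogram ordinates satisfy a similar condition. For the sample mean of a strongly mixing sequence, the block bootstrap is known to work essentially when the central limit theorem holds \cite{Rad96}. The role of the subsampling variance in results of this kind is analysed in \cite{TPN19}.

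In infinite dimensions a new difficulty appears. The correction multiplies by the inverse square root of a covariance operator, and this is unbounded. Rademacher, Kreiss and Paparoditis \cite{RKP26}, whose paper is the closest to ours, therefore correct only the part of the statistic that belongs to the first $m$ empirical principal components. Their main result (Theorem~4.5 there) asserts weak convergence of the bootstrap and Hilbert--Schmidt convergence of covariances. It assumes eight moments, an eighth order summability condition, weighted summability of fourth order cumulants, an injective spectral density operator, distinct eigenvalues of the covariance operator, and
\begin{equation}\label{eq.old}
b^3/n\to0,\qquad n^{-1}\sum_{j=1}^m\alpha_j^{-2}\to0 .
\end{equation}
Here $b$ is the subsample length and the $\alpha_j$ are the eigenvalue gaps. If the eigenvalues decay geometrically, \eqref{eq.old} forces $m=O(\log n)$.

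In this paper we study the same procedure and prove the following.
\begin{enumerate}
\item[(i)] Every $m\to\infty$ is allowed, including random $m$ and $m=\infty$. Eigenvalues may coincide and the spectral density operator may have a kernel.
\item[(ii)] Under four moments and unweighted summability, the bootstrap has the correct limit for all $b\to\infty$ with $b/n\to0$ if and only if a scalar condition (E) holds. The convergence is in nuclear norm and in Wasserstein distance.
\item[(iii)] Condition (E) follows from the assumptions of \cite{RKP26}, so their theorem is a special case. It also follows from a two-block condition as in \cite{BNB25}, and it holds for linear processes with summable coefficients and four moments.
\item[(iv)] For strongly mixing processes, with no rate of mixing, the bootstrap is consistent over the whole range if and only if the statistic obeys its central limit theorem.
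\item[(v)] Without mixing, the central limit theorem is not sufficient, whatever sequence $b$ is prescribed. The conditions $m\to\infty$, $b\to\infty$ and $b/n\to0$ are all necessary.
\end{enumerate}
Two facts make (i) possible. The first is a bound for the standardized bootstrap statistic that involves neither the dimension nor a smallest eigenvalue. The second is that the fourth order term vanishes in every direction in which the second order term vanishes. We do not use the proofs of \cite{RKP26}. In particular, the iterated limit taken there, first in $n$ and then in $m$, is replaced by an estimate that is uniform in $m$.

Section~\ref{sec.2} fixes the notation and Section~\ref{sec.3} recalls the procedure. Section~\ref{sec.4} contains the results, and Section~\ref{sec.5} their consequences for the tuning parameters. All proofs are in Section~\ref{sec.6}.

\section{Spectral Mean Operators}\label{sec.2}

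Let $\HH=\HH_\R+{\rm i}\HH_\R$ be the complexification of a separable real Hilbert space with orthonormal basis $(e_p)\subset\HH_\R$. Write $x^p=\langle x,e_p\rangle$ and $(f\otimes g)x=\langle x,g\rangle f$. The operator, Hilbert--Schmidt and nuclear norms are $\|\cdot\|_\LL$, $\|\cdot\|_{HS}$ and $\|\cdot\|_N$. For a random element $U$ of a Hilbert space, $\|U\|_2=(\E\|U\|^2)^{1/2}$. For operators on $\HH$ put $\ol Ax=\ol{A\ol x}$, $A^\top=(\ol A)^*$, $(A\op B)u=AuB^*$ and $(A\opt B)u=Au^\top B^\top$. Both products act on $HS(\HH)$ and have nuclear norm $\|A\|_N\|B\|_N$. The letter $c$ denotes constants that may change from line to line.

Let $\K$ be $HS(\HH)$ viewed as a \emph{real} Hilbert space with inner product $(u|v)={\rm Re}\langle u,v\rangle_{HS}$. A centered random element $U$ of $\K$ has the real covariance operator $\Co(U)u=\E[(U|u)U]$. In terms of $\Cov(U)=\E(U\otimes U)$ and $\Rel(U)=\E(U\otimes\ol U)$,
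\[
\Co(U)=\Sigma(\Cov(U),\Rel(U)),\qquad\text{where}\quad \Sigma(\Psi,\Upsilon)u:=\tfrac12(\Psi u+\Upsilon\ol u).
\]
Splitting $u$ isometrically into real and imaginary parts gives the $2\times2$ block notation of \cite{RKP26}. If $S=\Sigma(\Psi,\Upsilon)$, then $\Psi u=Su-{\rm i}S({\rm i}u)$ and $\Upsilon\ol u=Su+{\rm i}S({\rm i}u)$. Hence
\begin{equation}\label{eq.equiv}
\|\Sigma(\Psi,\Upsilon)\|_N\le\|\Psi\|_N+\|\Upsilon\|_N\le2\|\Sigma(\Psi,\Upsilon)\|_N .
\end{equation}

The Wasserstein distance $d_2$ between two laws on $\K$ is the infimum of $\|U-V\|_2$ over all couplings. As an argument of $d_2$, a random element stands for its law, and a bootstrap quantity for its conditional law given the data. Convergence in $d_2$ is equivalent to weak convergence together with convergence of $\E\|U\|^2$ \cite[Lemma~8.3]{BF81}. For centered $U,V$, Hilbert--Schmidt operators $A,B$ and nonnegative nuclear operators $S,S'$ on $\K$ we have
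\begin{align}
\|\Co(U)-\Co(V)\|_N&\le(\|U\|_2+\|V\|_2)\,d_2(U,V),\label{eq.W1}\\
d_2\big(\NN(0,AA^*),\NN(0,BB^*)\big)&\le\|A-B\|_{HS},\label{eq.W2}\\
\|S^{1/2}-(S')^{1/2}\|_{HS}^2&\le\|S-S'\|_N .\label{eq.PS}
\end{align}
The first bound follows from the Cauchy--Schwarz inequality, and the second by applying $A$ and $B$ to the same white noise. The third is the Powers--St{\o}rmer inequality \cite{PS70}.

Let $\XX=\{X_t,t\in\Z\}$ be a centered, strictly stationary process in $\HH_\R$ with $\E\|X_0\|^4<\infty$. Put $\Gamma_h=\E(X_h\otimes X_0)$, and let $\Gamma_{h_1,h_2,h_3}$ be the operator on $HS(\HH)$ with entries
\[
\big\langle\Gamma_{h_1,h_2,h_3}(e_r\otimes e_s),e_p\otimes e_q\big\rangle_{HS}=\cum(X^p_{h_1},X^q_{h_2},X^r_{h_3},X^s_0).
\]
When both families are summable in nuclear norm, they define the continuous functions
\[
\F_\lambda=\frac1{2\pi}\sum_h\Gamma_he^{-{\rm i}h\lambda},\qquad
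\F_{\lambda_1,\lambda_2,\lambda_3}=\frac1{(2\pi)^3}\sum_{h_1,h_2,h_3}\Gamma_{h_1,h_2,h_3}e^{-{\rm i}(h_1\lambda_1+h_2\lambda_2+h_3\lambda_3)} .
\]
Let $J_n(\lambda)=(2\pi n)^{-1/2}\sum_{t=1}^nX_te^{-{\rm i}t\lambda}$ and $P_{n,\lambda}=J_n(\lambda)\otimes J_n(\lambda)$. Put $\lambda_{j,n}=2\pi j/n$, $N=\lfloor n/2\rfloor$ and $\G(n)=\{j:1\le|j|\le N\}$. For a weight function $W:[-\pi,\pi]\to\C$, the quantity to be bootstrapped is
\[
L_n=\frac{2\pi}{\sqrt n}\sum_{j\in\G(n)}W(\lambda_{j,n})\big(P_{n,\lambda_{j,n}}-\F_{\lambda_{j,n}}\big).
\]
With all integrals over $[-\pi,\pi]$, define
\begin{align*}
\Psi_1&=2\pi\int\big\{|W(\lambda)|^2\,\F_\lambda\op\F_\lambda+W(\lambda)\ol{W(-\lambda)}\,\F_\lambda\opt\F_{-\lambda}\big\}\,d\lambda,\\
\Upsilon_1&=2\pi\int\big\{W(\lambda)W(-\lambda)\,\F_\lambda\op\F_\lambda+W(\lambda)^2\,\F_\lambda\opt\F_{-\lambda}\big\}\,d\lambda,\\
\Psi_2&=2\pi\iint W(\lambda)\ol{W(\mu)}\,\F_{\lambda,-\lambda,-\mu}\,d\lambda\,d\mu,\qquad
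\Upsilon_2=2\pi\iint W(\lambda)W(-\mu)\,\F_{\lambda,-\lambda,-\mu}\,d\lambda\,d\mu .
\end{align*}
Put $\Psi=\Psi_1+\Psi_2$, $\Upsilon=\Upsilon_1+\Upsilon_2$, $\Sigma_i=\Sigma(\Psi_i,\Upsilon_i)$ and $\Sigma=\Sigma_1+\Sigma_2$. By the \emph{central limit theorem} we mean the statement
\begin{equation}\label{eq.CLT}
L_n\toD\CN(0,\Psi,\Upsilon)=\NN(0,\Sigma).
\end{equation}
Sufficient conditions are given in \cite{RKP24}. We assume \eqref{eq.CLT} only where we say so.

\section{The Bootstrap Procedure}\label{sec.3}

\subsection{Preliminaries}

Let $A=(A_j)_{j\in\G(n)}$ be nonnegative nuclear operators on $\HH$ with $A_{-j}=\ol{A_j}$. Writing $W_j=W(\lambda_{j,n})$, put $\Lambda_n(A)=\Sigma(\Psi_n(A),\Upsilon_n(A))$, where
\begin{align*}
\Psi_n(A)&=\frac{4\pi^2}n\sum_{j\in\G(n)}\big\{|W_j|^2A_j\op A_j+W_j\ol{W_{-j}}\,A_j\opt A_{-j}\big\},\\
\Upsilon_n(A)&=\frac{4\pi^2}n\sum_{j\in\G(n)}\big\{W_jW_{-j}\,A_j\op A_j+W_j^2\,A_j\opt A_{-j}\big\}.
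\end{align*}
By \eqref{eq.mom} below, $\Lambda_n(A)$ is the real covariance operator of
\begin{equation}\label{eq.chaos}
\frac{2\pi}{\sqrt n}\sum_{j\in\G(n)}W_j(\zeta_j\otimes\zeta_j-A_j),
\end{equation}
where $\zeta_j\sim\CN(0,A_j)$, $j\ge1$, are independent and circularly symmetric, and $\zeta_{-j}=\ol{\zeta_j}$.

Next let $V$ be a centered, square integrable element of $\K$. Let $s_i$ be the nonzero eigenvalues of $S=\Co(V)$, with orthonormal eigenvectors $\varphi_i$. For a Hilbert--Schmidt operator $B$ on $\K$ define
\begin{equation}\label{eq.white}
BS^{-1/2}V:=\sum_is_i^{-1/2}(V|\varphi_i)\,B\varphi_i .
\end{equation}
The scalar coefficients are orthonormal in $L^2$. So the series converges in $L^2$, is linear in $B$, and satisfies
\begin{equation}\label{eq.contr}
\|BS^{-1/2}V\|_2\le\|B\|_{HS}.
\end{equation}
If $S$ has finite rank, \eqref{eq.white} amounts to using the Moore--Penrose inverse.

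\subsection{The bootstrap algorithm}

The algorithm is that of \cite{RKP26}. A star on $\E$, $\Co$, $\Cov$ or $\Rel$ indicates conditioning on the data.
\begin{description}
\item[Step 1:] Choose nonnegative nuclear estimators $\wh\F_{\lambda_{j,n}}$, $1\le j\le N$, and extend them to negative $j$ by conjugation. Choose $m\in\N\cup\{\infty\}$. Let $\wh\PP_m$ project onto $m$ leading real eigenvectors of $\wh\Gamma_0=n^{-1}\sum_{t=1}^nX_t\otimes X_t$, with ties broken in any measurable way. If $m\ge\dim\HH$, let $\wh\PP_m=\Id$. Then $\RR u:=\wh\PP_mu\wh\PP_m$ is an orthogonal projection on $\K$.
\item[Step 2:] Generate $L_n^\star$ as in \eqref{eq.chaos} with $A_j=\wh\F_{\lambda_{j,n}}$.
\item[Step 3:] Put $T^\star_{n,m}=\RR L_n^\star$, $Q^\star_{n,m}=L_n^\star-T^\star_{n,m}$ and $S^\star_{1,m}=\Co^\star(T^\star_{n,m})$.
\item[Step 4:] Choose $b<n$, and put $N_b=n-b+1$ and $k=\lfloor n/b\rfloor$. Let $P^{(t)}_{b,\lambda}$ be the periodogram operator of $X_t,\dots,X_{t+b-1}$ and $\wt\F_\lambda=N_b^{-1}\sum_{t=1}^{N_b}P^{(t)}_{b,\lambda}$. With $I_1,\dots,I_k$ independent and uniform on $\{1,\dots,N_b\}$, put
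\[
L_n^+=\frac{2\pi}{\sqrt{kb}}\sum_{l=1}^k\sum_{j\in\G(b)}W(\lambda_{j,b})\big(P^{(I_l)}_{b,\lambda_{j,b}}-\wt\F_{\lambda_{j,b}}\big).
\]
\item[Step 5:] Put $S^+_{2,m}=\Co^\star(\RR L_n^+)-\Lambda_b(\wh\PP_m\wt\F\wh\PP_m)$.
\item[Step 6:] Let $S^o_m$ be the positive part of $S^\star_{1,m}+S^+_{2,m}$, and $T^o_{n,m}=(S_m^o)^{1/2}(S^\star_{1,m})^{-1/2}T^\star_{n,m}$.
\item[Step 7:] Return $L_n^o=T^o_{n,m}+Q^\star_{n,m}$.
\end{description}

\begin{Rem}
The positive part and the convention \eqref{eq.white} make Step 6 well defined for every sample. They change nothing when the square root and the inverse in \cite{RKP26} exist. Some convention is needed, since for real $W$ the operator $L_n^\star$ is self-adjoint and $S^\star_{1,m}$ is singular even on the range of $\RR$.
\end{Rem}

Define the centered block statistics
\[
Y_{t,b}=\frac{2\pi}{\sqrt b}\sum_{j\in\G(b)}W(\lambda_{j,b})\big(P^{(t)}_{b,\lambda_{j,b}}-\E P^{(t)}_{b,\lambda_{j,b}}\big),
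\]
so that $Y_{1,n}=L_n-\E L_n$. Then $\wh S_n:=\Co^\star(L_n^+)$ is the empirical covariance operator of $Y_{1,b},\dots,Y_{N_b,b}$. Since $\wh\PP_m$ commutes with conjugation, \eqref{eq.chaos} gives
\begin{equation}\label{eq.S}
S^\star_{1,m}=\RR\Lambda_n(\wh\F)\RR,\qquad S^+_{2,m}=\RR\big(\wh S_n-\Lambda_b(\wt\F)\big)\RR .
\end{equation}

\section{Validity of the Bootstrap}\label{sec.4}

\subsection{Assumptions and basic lemmas}

\begin{Assu}\label{as.1}
$\XX$ is centered and strictly stationary with $\E\|X_0\|^4<\infty$, and
\[
\sum_h\|\Gamma_h\|_N<\infty,\qquad\sum_{h_1,h_2,h_3}\|\Gamma_{h_1,h_2,h_3}\|_N<\infty .
\]
\end{Assu}

\begin{Assu}\label{as.2}
$W:[-\pi,\pi]\to\C$ is bounded and Riemann integrable.
\end{Assu}

\begin{Assu}\label{as.3}
$n^{-1}\sum_{j=1}^N\|\wh\F_{\lambda_{j,n}}-\F_{\lambda_{j,n}}\|_N^2\toP0$.
\end{Assu}

Assumption~\ref{as.1} is what was used above to define $\Psi$ and $\Upsilon$. Assumptions~\ref{as.2} and~\ref{as.3} weaken the bounded variation and the uniform consistency required in \cite{RKP26}.

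Let $\sigma_1\ge\sigma_2\ge\dots$ be the eigenvalues of $\Gamma_0$, with $\sigma_r=0$ if $r$ exceeds the rank or is infinite. We call a nonrandom sequence $b=b(n)$ \emph{admissible} if $b\to\infty$ and $b/n\to0$. We call a possibly data-dependent sequence $m=m(n)$ \emph{admissible} if $\sigma_{m+1}\toP0$. Every $m$ that tends to infinity in probability is admissible, and so is $m=\infty$.

\begin{Lem}\label{le.basic}
Let Assumptions~\ref{as.1} and~\ref{as.2} hold.
\begin{enumerate}
\item[(i)] $\|\Co(Y_{1,n})-\Sigma\|_N\to0$.
\item[(ii)] Under Assumption~\ref{as.3}, $d_2(L_n^\star,\NN(0,\Sigma_1))\toP0$. If also $m$ is admissible, then
\[
\E^\star\|Q^\star_{n,m}\|_{HS}^2+\|S^\star_{1,m}-\Sigma_1\|_N+d_2\big(T^\star_{n,m},\NN(0,\Sigma_1)\big)\toP0 .
\]
\end{enumerate}
\end{Lem}

The next lemma shows that standard estimators satisfy Assumption~\ref{as.3} with no further condition on the process.

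\begin{Lem}\label{le.spec}
Let Assumption~\ref{as.1} hold.
\begin{enumerate}
\item[(i)] If $b$ is admissible, then $\sup_\lambda\E\|\wt\F_\lambda-\F_\lambda\|_N^2\to0$.
\item[(ii)] Let $\wh\F_{\lambda_{j,n}}=\sum_{|l|\le N}w_{l,n}P_{n,\lambda_{j+l,n}}$ with nonrandom $w_{l,n}\ge0$. Suppose that $\sum_lw_{l,n}\to1$, $\max_lw_{l,n}\to0$ and $\sum_{|l|>\eps n}w_{l,n}\to0$ for every $\eps>0$. Then $\max_j\E\|\wh\F_{\lambda_{j,n}}-\F_{\lambda_{j,n}}\|_N^2\to0$.
\end{enumerate}
\end{Lem}

\subsection{An approximation that is uniform in $m$}

Step 6 rescales a random element whose covariance is close to $\Sigma_1$. For this to be useful, $\Sigma$ should put no variance in directions where $\Sigma_1$ has none. This turns out to be automatic.

\begin{Lem}\label{le.ker}
Under Assumptions~\ref{as.1} and~\ref{as.2}, $\ker\Sigma_1\subset\ker\Sigma$.
\end{Lem}

When $m$ grows, we have no bound on the operator norm of $(S_m^o)^{1/2}(S^\star_{1,m})^{-1/2}$. The following inequality does not need one.

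\begin{Lem}\label{le.white}
Let $V$ be a centered, square integrable element of $\K$ with $\Co(V)=S_V$. Let $A$ and $S$ be nonnegative nuclear operators on $\K$. For $\delta>0$ put $D_\delta=\delta(S^{1/2}+\delta\,\Id)^{-1}$. Then
\[
d_2\big(A^{1/2}S_V^{-1/2}V,\NN(0,A)\big)\le2\sqrt{\tr(AD_\delta^2)}+\frac{\|A\|_\LL^{1/2}}{\delta}\Big\{\|S_V-S\|_N^{1/2}+d_2\big(V,\NN(0,S)\big)\Big\}.
\]
\end{Lem}

Together these lemmas describe the bootstrap distribution whether or not it is consistent.

\begin{Thrm}\label{th.approx}
Let Assumptions~\ref{as.1}--\ref{as.3} hold and let $b$ and $m$ be admissible. Then
\[
\|S^+_{2,m}-(\wh S_n-\Sigma_1)\|_N+d_2\big(T^o_{n,m},\NN(0,\wh S_n)\big)+d_2\big(L_n^o,\NN(0,\wh S_n)\big)\toP0 .
\]
\end{Thrm}

Note that $\wh S_n$ depends neither on $m$ nor on $\wh\F$.

\subsection{Bootstrap consistency}

For $u\in\K$ write $y_{t,b}=(Y_{t,b}|u)$, $\tau_u^2=(\Sigma u|u)$ and
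\[
\Delta_u(M,b)=\E\Big|\frac1M\sum_{t=1}^My_{t,b}^2-\tau_u^2\Big| .
\]
The following condition concerns real random variables and does not involve $n$ or $m$:
\begin{equation}\tag{E}\label{eq.E}
\inf_{K\in\N}\ \limsup_{b\to\infty}\ \Delta_u(Kb,b)=0\qquad\text{for every }u\in\K .
\end{equation}
Our main result is that \eqref{eq.E} is exactly what the bootstrap needs.

\begin{Thrm}\label{th.main}
Let Assumptions~\ref{as.1}--\ref{as.3} hold. If \eqref{eq.E} holds, then for all admissible $b$ and $m$:
\begin{enumerate}
\item[(i)] $\|S^+_{2,m}-\Sigma(\Psi_2,\Upsilon_2)\|_N\toP0$;
\item[(ii)] $\|\Cov^\star(T^o_{n,m})-\Psi\|_N\toP0$ and $\|\Rel^\star(T^o_{n,m})-\Upsilon\|_N\toP0$, and likewise for $L_n^o$;
\item[(iii)] $d_2\big(L_n^o,\CN(0,\Psi,\Upsilon)\big)\toP0$.
\end{enumerate}
Conversely, suppose that for every admissible $b$ there is an admissible $m$ such that $L_n^o\toD\CN(0,\Psi,\Upsilon)$ in probability. Then \eqref{eq.E} holds.
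\end{Thrm}

Call $(\xi_t)$ a \emph{quadratic sequence} if it is a finite real linear combination of centered products $\langle X_{t+h},f\rangle\langle X_t,g\rangle-\langle\Gamma_hg,f\rangle$ with $h\in\Z$ and $f,g\in\HH_\R$.

\begin{Prop}\label{pr.suff}
Under Assumptions~\ref{as.1} and~\ref{as.2}, each of the following implies \eqref{eq.E}.
\begin{enumerate}
\item[(a)] For every $u$ and all integers $t_b$ with $t_b/b\to\infty$, the pair $(y_{1,b},y_{t_b,b})$ converges in law to two independent $\NN(0,\tau_u^2)$ variables.
\item[(b)] $\XX$ is strongly mixing and \eqref{eq.CLT} holds.
\item[(c)] $X_t=g(\eps_t,\eps_{t-1},\dots)$ with i.i.d.\ $\eps_t$, and $\sum_{t\ge0}(\E\|X_t-X_t'\|^4)^{1/4}<\infty$, where $X_t'$ is obtained from $X_t$ by replacing $\eps_0$ with an independent copy.
\item[(d)] Every quadratic sequence has four moments and $\sum_{t_1,t_2,t_3}|\cum(\xi_{t_1},\xi_{t_2},\xi_{t_3},\xi_0)|<\infty$.
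\end{enumerate}
\end{Prop}

\begin{Rem}
(i) Assumption 1(iii) of \cite{RKP26} requires that the fourth order cumulant operators of the centered products $X_s\otimes X_t$ be summable in nuclear norm over all seven free time indices. The sum in (d) is bounded by a finite combination of subsums of that series. Hence Theorem~\ref{th.main} contains Theorem~4.5 of \cite{RKP26}. By the product formula for cumulants \cite[Theorem~2.3.2]{Bri81}, (d) also holds if the scalar processes $\langle X_t,f\rangle$ have absolutely summable joint cumulants of all orders up to eight.

(ii) Condition (a) is modelled on Assumption~3 of \cite{BNB25}. No condition on single periodogram ordinates is needed.

(iii) Let $X_t=\sum_{j\ge0}A_j\eps_{t-j}$ with $\sum_j\|A_j\|_\LL<\infty$ and centered i.i.d.\ $\eps_t$ with four moments. Then (c) holds. So does Assumption~\ref{as.1}, because $\Gamma_h=\sum_jA_{j+h}\Cov(\eps_0)A_j^*$ and $\Gamma_{h_1,h_2,h_3}=\sum_j(A_{j+h_1}\op A_{j+h_2})\,\kappa\,(A_{j+h_3}\op A_j)^*$. Here $\kappa$ is the fourth order cumulant operator of $\eps_0$, which is nuclear.
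\end{Rem}

We say that the bootstrap is \emph{consistent} if the bounded Lipschitz distance between the conditional law of $L_n^o$ and the law of $L_n$ tends to zero in probability.

\begin{Cor}\label{co.iff}
Let Assumptions~\ref{as.1}--\ref{as.3} hold and let $m$ be admissible.
\begin{enumerate}
\item[(i)] If $\XX$ is ergodic, there is a sequence $\beta_n\to\infty$, depending on $\XX$ and $W$, such that (i)--(iii) of Theorem~\ref{th.main} hold whenever $b\to\infty$ and $b\le\beta_n$. For such $b$, the bootstrap is consistent if and only if \eqref{eq.CLT} holds.
\item[(ii)] If $\XX$ is strongly mixing, the bootstrap is consistent for all admissible $b$ if and only if \eqref{eq.CLT} holds.
\end{enumerate}
\end{Cor}

\subsection{Sharpness of the conditions}

One would like to remove mixing from Corollary~\ref{co.iff}(ii), or at least to find one sequence $b$ that works whenever the central limit theorem holds. Neither is possible, even for the sample variance of a real white noise.

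\begin{Thrm}\label{th.counter}
For every admissible $b$ there is a real, strictly stationary and ergodic process $\XX$ with the following properties.
\begin{enumerate}
\item[(i)] $X_t\sim\NN(0,1)$, $\Gamma_h=0$ for $h\ne0$, and all fourth order cumulants vanish.
\item[(ii)] $\sum_{t=1}^nX_t^2\sim\chi^2_n$ for every $n$, and \eqref{eq.CLT} holds for every $W$ satisfying Assumption~\ref{as.2}.
\item[(iii)] For $W\equiv1$ and any $\wh\F$ satisfying Assumption~\ref{as.3}, the bootstrap with subsample length $b$ is not consistent.
\end{enumerate}
\end{Thrm}

The construction borrows two devices from counterexamples to the central limit theorem: pairwise independent signs, as in \cite{Jan88}, and nested, randomly shifted blocks, as in \cite{BP09}. Here they are arranged so that the law of every partial sum is preserved.

Finally, the ranges of the tuning parameters are maximal.

\begin{Prop}\label{pr.range}
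Let $W\equiv1$ and let $b$ and $m$ be nonrandom sequences. Suppose that $b$ is not admissible or that $m$ does not tend to infinity. Then there is a process satisfying Assumption~\ref{as.1} and Proposition~\ref{pr.suff}(c) such that, for any $\wh\F$ satisfying Assumption~\ref{as.3}, $L_n^o$ does not converge weakly in probability to $\NN(0,\Sigma)$.
\end{Prop}

\section{Practical Issues}\label{sec.5}

By Lemma~\ref{le.spec}, $\wh\F$ may be the average of subsample periodograms. It may also be a smoothed periodogram whose kernel is a continuous, compactly supported probability density, with any bandwidth $h\to0$ such that $nh\to\infty$.

The dimension $m$ can be too small for validity, but never too large. Suppose that $m$ is the smallest integer for which the first $m$ eigenvalues $\wh\sigma_r$ of $\wh\Gamma_0$ make up a fraction $Q_n$ of its trace. Then $\sigma_{m+1}\le(1-Q_n)\tr\wh\Gamma_0+\|\wh\Gamma_0-\Gamma_0\|_\LL$, so this rule is admissible whenever $Q_n\to1$.

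The order $b\asymp n^{1/3}$, which is customary for block variance estimators \cite{Car86} and is excluded by \eqref{eq.old}, is covered. Our results are of first order. They give no rate of convergence, and they do not treat data-dependent $b$.

\section{Supplementary Material}\label{sec.6}

\subsection{Auxiliary lemmas}

Assumptions~\ref{as.1} and~\ref{as.2} are in force throughout. When $n$ is clear we write $\lambda_j$, $P_j$ and $\F_j$ for $\lambda_{j,n}$, $P_{n,\lambda_{j,n}}$ and $\F_{\lambda_{j,n}}$. For an orthogonal projection $\Pi$ we put $\Pi^\perp=\Id-\Pi$.

\begin{Lem}\label{le.op}
Let $A$ be nonnegative and nuclear, $B$ self-adjoint and nuclear, and $\Pi$ an orthogonal projection. Then
\[
\text{\rm(i)}\ \ \|A-\Pi A\Pi\|_N\le2\sqrt{\tr A\,\tr(\Pi^\perp A)},\qquad\text{\rm(ii)}\ \ \|(A+B)_+-A\|_N\le2\|B\|_N .
\]
\end{Lem}
\begin{proof}
For (i), write $A-\Pi A\Pi=\Pi^\perp A+\Pi A\Pi^\perp$ and use $\|\Pi^\perp A\|_N\le\|\Pi^\perp A^{1/2}\|_{HS}\|A^{1/2}\|_{HS}$. For (ii), let $\Pi$ project onto the negative spectral subspace of $A+B$. Then $\|(A+B)_-\|_N=-\tr(\Pi(A+B))\le\|B\|_N$, and $(A+B)_+-A=B+(A+B)_-$.
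\end{proof}

Let $U,V$ be centered elements of $\HH$ with four moments. Expanding moments into cumulants, entry by entry, gives
\begin{equation}\label{eq.mom}
\Cov(U\otimes U,V\otimes V)=D\op D+D'\opt\ol{D'}+\KK ,
\end{equation}
where $D=\E(U\otimes V)$, $D'=\E(U\otimes\ol V)$, and $\KK$ has entries $\cum(U^p,\ol{U^q},\ol{V^r},V^s)$. For $U=J_n(\lambda)$ and $V=J_n(\mu)$ the last term is
\[
\KK_n(\lambda,\mu)=\frac1{4\pi^2n}\sum_{h_1,h_2,h_3}\Big(1-\frac{d(h)}n\Big)_+\Gamma_{h_1,h_2,h_3}e^{-{\rm i}(\lambda h_1-\lambda h_2-\mu h_3)},
\]
where $d(h)$ is the diameter of $\{h_1,h_2,h_3,0\}$. By dominated convergence,
\begin{equation}\label{eq.K}
\sup_{\lambda,\mu}\|n\KK_n(\lambda,\mu)-2\pi\F_{\lambda,-\lambda,-\mu}\|_N\to0 .
\end{equation}

\begin{Lem}\label{le.cov}
For $|j|,|k|\le N$, with congruences taken modulo $n$,
\[
\Cov(P_j,P_k)={\bf 1}_{\{j\equiv k\}}\F_j\op\F_j+{\bf 1}_{\{j\equiv-k\}}\F_j\opt\F_{-j}+\frac{2\pi}n\F_{\lambda_j,-\lambda_j,-\lambda_k}+E_{jk},
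\]
where the maximal row and column sums of the matrix $(\|E_{jk}\|_N)$ tend to zero. Moreover, for all complex $a_j$,
\begin{equation}\label{eq.bessel}
\E\Big\|\sum_{|j|\le N}a_j(P_j-\E P_j)\Big\|_{HS}^2\le c\sum_{|j|\le N}|a_j|^2 .
\end{equation}
\end{Lem}
\begin{proof}
Let $\gamma_h(l)=n^{-1}\sum_te^{-{\rm i}t\lambda_l}$, summed over those $t\in[1,n]$ with $t+h\notin[1,n]$. Then
\[
\E\big(J_n(\lambda_j)\otimes J_n(\lambda_k)\big)={\bf 1}_{\{j\equiv k\}}\F_j-\frac1{2\pi}\sum_h\Gamma_he^{-{\rm i}h\lambda_j}\gamma_h(j-k).
\]
The last term has nuclear norm at most $\rho(j-k)$, where $\rho(l)=\sum_h\|\Gamma_h\|_N|\gamma_h(l)|$. Parseval's identity gives $\sum_{l\bmod n}|\gamma_h(l)|^2=\min(|h|/n,1)$. By Minkowski's inequality,
\[
\Big(\sum_{l\bmod n}\rho(l)^2\Big)^{1/2}\le\sum_h\|\Gamma_h\|_N\min(|h|/n,1)^{1/2}\to0 .
\]
Now \eqref{eq.mom} and \eqref{eq.K} yield, uniformly in $j$ and $k$,
\[
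\|E_{jk}\|_N\le c\rho(0){\bf 1}_{\{j\equiv\pm k\}}+\rho(j-k)^2+\rho(j+k)^2+o(1/n).
\]
Each residue occurs at most twice in $[-N,N]$, so the first claim follows. In particular $(\|\Cov(P_j,P_k)\|_N)$ has bounded row and column sums. The left side of \eqref{eq.bessel} equals $\sum_{j,k}a_j\ol{a_k}\tr\Cov(P_j,P_k)$, and $2|a_ja_k|\le|a_j|^2+|a_k|^2$ completes the proof.
\end{proof}

\begin{Lem}\label{le.Lambda}
$\|\Lambda_n(\F)-\Sigma_1\|_N\to0$. Moreover, if $\eta^2=n^{-1}\sum_{j\in\G(n)}\|A_j-\F_j\|_N^2$, then $\|\Lambda_n(A)-\Lambda_n(\F)\|_N\le c(\eta+\eta^2)$.
\end{Lem}
\begin{proof}
The integrands of $\Psi_1$ and $\Upsilon_1$ are bounded and almost everywhere continuous in nuclear norm, so their Riemann sums converge. Replacing $\F_{\pm j}$ by $A_{\pm j}$ changes either tensor product by at most $(\|A_j\|_N+\|\F_j\|_N)\|A_j-\F_j\|_N$. Apply the Cauchy--Schwarz inequality and \eqref{eq.equiv}.
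\end{proof}

\begin{Lem}\label{le.proj}
Let $\K_0$ be the closed span of $\{\Gamma_0f\otimes\Gamma_0g:f,g\in\HH\}$. The ranges of $\Sigma_1$ and $\Sigma$ lie in $\K_0$. If $m$ is admissible, then $\|\RR^\perp u\|_{HS}\toP0$ for every $u\in\K_0$.
\end{Lem}
\begin{proof}
Almost surely, $X_t$ and any $\zeta\sim\CN(0,\F_\lambda)$ lie in the closure of the range of $\Gamma_0$. Thus $\Co(Y_{1,n})$ and $\Lambda_n(\F)$ have range in $\K_0$. So do their limits, which are $\Sigma$ and $\Sigma_1$ by Lemma~\ref{le.basic}(i), whose proof uses only Lemma~\ref{le.cov}, and by Lemma~\ref{le.Lambda}.

Since $\wh\Gamma_0=(2\pi/n)\sum_{j\bmod n}P_j$, \eqref{eq.bessel} gives $\|\wh\Gamma_0-\Gamma_0\|_\LL\toP0$. By Weyl's inequality,
\[
\|\wh\PP_m^\perp\Gamma_0\|_\LL\le\wh\sigma_{m+1}+\|\wh\Gamma_0-\Gamma_0\|_\LL\le\sigma_{m+1}+2\|\wh\Gamma_0-\Gamma_0\|_\LL\toP0 .
\]
This proves the last claim for $u=\Gamma_0f\otimes\Gamma_0g$. It extends to $\K_0$ because $\|\RR^\perp\|_\LL\le1$.
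\end{proof}

\begin{Lem}\label{le.quad}
Quadratic sequences have absolutely summable autocovariances. For $u\in\K$ and $\eps>0$ there is a quadratic sequence $(\xi_t)$ such that $z_{t,b}=b^{-1/2}\sum_{s=t}^{t+b-1}\xi_s$ satisfies
\[
\limsup_{b\to\infty}\|y_{t,b}-z_{t,b}\|_2\le\eps ,
\]
where the norm does not depend on $t$. If $W\equiv1$, then $\|Y_{1,b}-b^{-1/2}\sum_{s=1}^b(X_s\otimes X_s-\Gamma_0)\|_2\to0$.
\end{Lem}
\begin{proof}
The covariance of two products is a fourth order cumulant plus two products of covariances. So Assumption~\ref{as.1} gives the first claim.

Let $W'(\lambda)=\sum_{|h|\le q}w_he^{{\rm i}h\lambda}$, and define $Y'_{1,b}$ with $W'$ in place of $W$. By \eqref{eq.bessel} and Riemann integrability, $\limsup_b\|Y_{1,b}-Y'_{1,b}\|_2^2\le c\int|W-W'|^2$. This can be made arbitrarily small. Next,
\[
2\pi\sum_{j\bmod b}e^{{\rm i}h\lambda_{j,b}}P_{b,\lambda_{j,b}}=\sum_{1\le r,s\le b,\ r-s\equiv h\,(\mathrm{mod}\ b)}X_r\otimes X_s .
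\]
The right side differs from $\sum_{s=1}^bX_{s+h}\otimes X_s$ in at most $2|h|$ terms. The set $\G(b)$ differs from a full residue system in at most two indices. Using \eqref{eq.bessel} for these indices, we obtain
\[
\Big\|Y'_{1,b}-b^{-1/2}\sum_{s=1}^b\sum_{|h|\le q}w_h(X_{s+h}\otimes X_s-\Gamma_h)\Big\|_2=O(b^{-1/2}).
\]
This includes the claim for $W\equiv1$. Finally, $\|Y_{1,b}\|_2$ is bounded, so $u$ may be replaced, at an arbitrarily small cost, by an operator with finitely many nonzero entries.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Lemma~\ref{le.basic}]
(i) Insert Lemma~\ref{le.cov} into $\Cov(Y_{1,n})=4\pi^2n^{-1}\sum_{j,k}W_j\ol{W_k}\Cov(P_j,P_k)$. The $E_{jk}$ contribute $o(1)$, and the congruence $N\equiv-N$ for even $n$ contributes $O(1/n)$. What remains are Riemann sums for $\Psi_1$ and $\Psi_2$. Since $\ol{P_k}=P_{-k}$, the relation operator is given by the same sum with $W_{-k}$ in place of $\ol{W_k}$, and it tends to $\Upsilon$. Now use \eqref{eq.equiv}.

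(ii) Every subsequence has a further subsequence along which Assumption~\ref{as.3} holds almost surely. Fix such a subsequence and such a realization. By Lemma~\ref{le.Lambda}, $\Co^\star(L_n^\star)\to\Sigma_1$ in nuclear norm. This gives tightness and convergence of $\E^\star\|L_n^\star\|^2_{HS}$.

Combining the indices $j$ and $-j$ writes $L_n^\star$ as a sum of independent centered terms $Z_1,\dots,Z_N$. For $\zeta\sim\CN(0,A)$, $\|\zeta\|^2$ is a sum of standard exponential variables weighted by the eigenvalues of $A$, so $\E\|\zeta\|^8\le24\|A\|_N^4$. Therefore
\[
\sum_j\E^\star\|Z_j\|_{HS}^4\le c\Big(\frac1n\max_j\|\wh\F_j\|_N^2\Big)\Big(\frac1n\sum_j\|\wh\F_j\|_N^2\Big)\to0,
\]
because $\max_j\|\wh\F_j\|_N^2\le c+2\sum_j\|\wh\F_j-\F_j\|_N^2=o(n)$. Lyapunov's theorem applies to each $(L_n^\star|u)$, and the first claim follows.

Expanding in eigenvectors of $\Sigma_1$, Lemma~\ref{le.proj} and dominated convergence give $\tr(\RR^\perp\Sigma_1)\toP0$. Hence
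\[
\E^\star\|Q^\star_{n,m}\|_{HS}^2=\tr\big(\RR^\perp\Lambda_n(\wh\F)\big)\le\tr(\RR^\perp\Sigma_1)+\|\Lambda_n(\wh\F)-\Sigma_1\|_N\toP0 .
\]
The claim for $T^\star_{n,m}$ follows by the triangle inequality, and that for $S^\star_{1,m}$ by \eqref{eq.W1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.spec}]
Let $A$ be either estimator at a frequency $\lambda$. All bounds below are uniform in $\lambda$. Since $\|\E P_{n,\lambda}-\F_\lambda\|_N\le\sum_h\min(|h|/n,1)\|\Gamma_h\|_N$ and $\F$ is uniformly continuous, $\|\E A-\F_\lambda\|_N\to0$.

In case (ii), \eqref{eq.bessel} gives $\E\|A-\E A\|_{HS}^2\le c\sum_lw_{l,n}^2\to0$. In case (i), apply \eqref{eq.mom} to the Fourier transforms of the blocks starting at $s$ and $t$. Then $\|\KK\|_N\le c/b$, while $\|D\|_N$ and $\|D'\|_N$ are at most $\sum_{|h|>|s-t|-b}\|\Gamma_h\|_N$. Treating $|s-t|\le2b$ separately, we get
\[
\E\|A-\E A\|_{HS}^2\le c\Big\{\frac b{N_b}+\Big(\sum_{|h|>b}\|\Gamma_h\|_N\Big)^2+\frac1b\Big\}\to0 .
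\]
So $\E\|A-\F_\lambda\|_{HS}^2\to0$ in both cases.

To pass to the nuclear norm, let $\Pi_r$ project onto the span of $e_1,\dots,e_r$, with $\Pi_0=0$. Then $a_r:=\sum_h\|\Pi_r^\perp\Gamma_h\Pi_r^\perp\|_N\to0$ as $r\to\infty$. For $J=J_n(\lambda)$,
\[
\E\big(\tr\Pi_r^\perp P_{n,\lambda}\big)^2=\sum_{p,q>r}\E|J^p|^2|J^q|^2\le3\Big(\sum_{p>r}\E|J^p|^2\Big)^2+\sum_{p,q>r}\big|\cum(J^p,\ol{J^q},\ol{J^p},J^q)\big|\le3a_r^2+\frac cn .
\]
Here we used that the cumulants are diagonal entries of $\KK_n(\lambda,\lambda)$. The same bound holds with $b$ in place of $n$. By Minkowski's inequality, $\|\tr\Pi_r^\perp A\|_2\le\sqrt3\,a_r+o(1)$ for every $r\ge0$. Lemma~\ref{le.op}(i) gives
\[
\|A-\F_\lambda\|_N\le\sqrt r\,\|A-\F_\lambda\|_{HS}+2\sqrt{\tr A\,\tr\Pi_r^\perp A}+2\sqrt{\tr\F_\lambda\,\tr\Pi_r^\perp\F_\lambda}.
\]
Thus $\limsup_n\sup_\lambda\E\|A-\F_\lambda\|_N^2\le ca_0a_r$. Let $r\to\infty$.
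\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.ker}]
Let $\Pi_\lambda$ project onto the closure of the range of $\F_\lambda$. It is strongly measurable in $\lambda$, being the strong limit of $\F_\lambda(\F_\lambda+\eps\,\Id)^{-1}$ as $\eps\downarrow0$. We first show that for almost every $\lambda$,
\begin{equation}\label{eq.range}
\F_{\lambda,-\lambda,-\mu}(v)=\Pi_\lambda\,\F_{\lambda,-\lambda,-\mu}(v)\,\Pi_\lambda\qquad\text{for all $\mu$ and all self-adjoint $v\in HS(\HH)$.}
\end{equation}

For a finitely supported sequence $\phi=(\phi_h)$ in $\HH$, put $I(\phi)=\sum_h\langle X_h,\phi_h\rangle$ and $\phi(\lambda)=\sum_h\phi_he^{-{\rm i}h\lambda}$. Then
\begin{equation}\label{eq.iso}
\E|I(\phi)|^2=\int\langle\F_\lambda\phi(\lambda),\phi(\lambda)\rangle\,d\lambda\le c\sum_h\|\phi_h\|^2 .
\end{equation}
The fourth order cumulant of $I(\phi),\ol{I(\phi)},\ol{I(\phi)},I(\phi)$ is bounded in modulus by
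\[
\sum_{t_1,\dots,t_4}\|\Gamma_{t_1-t_4,t_2-t_4,t_3-t_4}\|_N\prod_{i=1}^4\|\phi_{t_i}\|\le c\sum_h\|\phi_h\|^4 .
\]
Hence $\E|I(\phi)|^4\le c(\sum_h\|\phi_h\|^2)^2$. So $I$ extends to a continuous map from $\ell^2(\Z;\HH)$ to $L^4$, and \eqref{eq.iso} remains valid.

Fix $q,r,s,h_2,h_3$. Write $U_1,U_2,U_3$ for $X^q_{h_2},X^r_{h_3},X^s_0$ and put
\[
\eta=U_1U_2U_3-U_1\E(U_2U_3)-U_2\E(U_1U_3)-U_3\E(U_1U_2)\in L^{4/3}.
\]
Then $g_h:=\E(\eta X_h)=[\Gamma_{h,h_2,h_3}(e_r\otimes e_s)]e_q$ is absolutely summable in $h$. By H\"older's inequality and continuity, for all $\phi\in\ell^2(\Z;\HH)$,
\[
\E[\eta I(\phi)]=\sum_h\langle g_h,\phi_h\rangle=\frac1{2\pi}\int\langle g(\lambda),\phi(\lambda)\rangle\,d\lambda .
\]
Take $\phi(\lambda)=\Pi_\lambda^\perp g(\lambda)$. Then $I(\phi)=0$ by \eqref{eq.iso}, so $\Pi_\lambda^\perp g(\lambda)=0$ almost everywhere. There are only countably many choices of $q,r,s,h_2,h_3$. Multiply by $e^{{\rm i}(\lambda h_2+\mu h_3)}$ and sum over $h_2,h_3$. Outside a single null set of $\lambda$ we find that $G=\F_{\lambda,-\lambda,-\mu}(v)$ satisfies $\Pi_\lambda G=G$ for all $\mu$ and $v$. The entries of $\KK_n(\lambda,\mu)$ show that it maps self-adjoint operators to self-adjoint operators. By \eqref{eq.K}, $G$ is self-adjoint when $v$ is, and \eqref{eq.range} follows.

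Now fix $u\in\K$. Put $H(\lambda)=\frac12\{W(\lambda)u^*+\ol{W(\lambda)}u\}$ and $B(\lambda)=H(\lambda)+\ol{H(-\lambda)}$. These operators are self-adjoint, and
\[
(Y_{1,n}|u)=\frac{2\pi}{\sqrt n}\sum_{j=1}^N\langle P_j-\E P_j,B(\lambda_j)\rangle_{HS}.
\]
The analogous identity holds for \eqref{eq.chaos}. Taking variances and using Lemmas~\ref{le.basic}(i), \ref{le.cov} and~\ref{le.Lambda}, we obtain
\begin{align*}
(\Sigma_1u|u)&=2\pi\int_0^\pi\|\F_\lambda^{1/2}B(\lambda)\F_\lambda^{1/2}\|_{HS}^2\,d\lambda,\\
(\Sigma_2u|u)&=2\pi\int_0^\pi\!\!\int_0^\pi\big\langle\F_{\lambda,-\lambda,-\mu}(B(\mu)),B(\lambda)\big\rangle_{HS}\,d\lambda\,d\mu .
\end{align*}
If $\Sigma_1u=0$, the first formula gives $\Pi_\lambda B(\lambda)\Pi_\lambda=0$ almost everywhere. By \eqref{eq.range} the second integral then vanishes. Thus $(\Sigma u|u)=0$. Since $\Sigma$ is nonnegative, $\Sigma u=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.white}]
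Put $M=A^{1/2}(S^{1/2}+\delta\,\Id)^{-1}$ and $r=\sqrt{\tr(AD_\delta^2)}$. Then
\[
\|M\|_\LL\le\|A\|_\LL^{1/2}/\delta,\qquad\|A^{1/2}-MS^{1/2}\|_{HS}=\|A^{1/2}D_\delta\|_{HS}=r .
\]
Almost surely $V$ lies in the closed span of the $\varphi_i$ in \eqref{eq.white}. Hence $(MS_V^{1/2})S_V^{-1/2}V=MV$. By \eqref{eq.contr} and \eqref{eq.PS},
\[
\|A^{1/2}S_V^{-1/2}V-MV\|_2\le\|A^{1/2}-MS_V^{1/2}\|_{HS}\le r+\|M\|_\LL\|S_V-S\|_N^{1/2}.
\]
Next, $d_2(MV,\NN(0,MSM^*))\le\|M\|_\LL\,d_2(V,\NN(0,S))$. Finally, \eqref{eq.W2} shows that $d_2(\NN(0,MSM^*),\NN(0,A))\le r$. Add the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.approx}]
An empirical covariance operator is dominated by the empirical second moment operator. So by Lemma~\ref{le.basic}(i), for every nonrandom, bounded, nonnegative $D$,
\begin{equation}\label{eq.tail}
\limsup_n\E\tr(D\wh S_n)\le\tr(D\Sigma).
\end{equation}
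In particular $\tr\wh S_n=O_P(1)$. Given $\eps>0$, let $\Pi$ project onto finitely many eigenvectors of $\Sigma$ with nonzero eigenvalues, chosen so that $\tr(\Pi^\perp\Sigma)<\eps$. By Lemma~\ref{le.proj}, $\|\RR^\perp\Pi\|_\LL\toP0$. Also
\[
\sqrt{\tr(\RR^\perp\wh S_n)}=\|\RR^\perp\wh S_n^{1/2}\|_{HS}\le\|\RR^\perp\Pi\|_\LL\sqrt{\tr\wh S_n}+\sqrt{\tr(\Pi^\perp\wh S_n)} .
\]
As $\eps$ is arbitrary, \eqref{eq.tail} gives $\tr(\RR^\perp\wh S_n)\toP0$. We saw earlier that $\tr(\RR^\perp\Sigma_1)\toP0$. By Lemma~\ref{le.op}(i),
\[
\|\RR\wh S_n\RR-\wh S_n\|_N+\|\RR\Sigma_1\RR-\Sigma_1\|_N\toP0 .
\]
Lemmas~\ref{le.spec}(i) and~\ref{le.Lambda} give $\|\Lambda_b(\wt\F)-\Sigma_1\|_N\toP0$. In view of \eqref{eq.S}, this proves the claim about $S^+_{2,m}$. Lemmas~\ref{le.basic}(ii) and~\ref{le.op}(ii) then yield
\begin{equation}\label{eq.So}
\|S_m^o-\wh S_n\|_N\toP0 .
\end{equation}

Apply Lemma~\ref{le.white} conditionally on the data, with $V=T^\star_{n,m}$, $S=\Sigma_1$ and $A=S_m^o$. For fixed $\delta$, the second term of the bound is $o_P(1)$ by Lemma~\ref{le.basic}(ii). For the first term,
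\[
\tr(S_m^oD_\delta^2)\le\tr(\wh S_nD_\delta^2)+\|S_m^o-\wh S_n\|_N,\qquad\limsup_n\E\tr(\wh S_nD_\delta^2)\le\tr(\Sigma D_\delta^2).
\]
As $\delta\downarrow0$, the contractions $D_\delta$ converge strongly to the projection onto $\ker\Sigma_1$. By Lemma~\ref{le.ker}, $\tr(\Sigma D_\delta^2)\to0$. Hence $d_2(T^o_{n,m},\NN(0,S_m^o))\toP0$. By \eqref{eq.W2}, \eqref{eq.PS} and \eqref{eq.So} we may replace $S_m^o$ with $\wh S_n$. Finally $d_2(L_n^o,T^o_{n,m})^2\le\E^\star\|Q^\star_{n,m}\|_{HS}^2\toP0$.
\end{proof}

Theorem~\ref{th.approx} gives the following criterion for a single sequence $b$. That consistency of the subsampling variance is decisive was observed for real-valued convolved subsampling in \cite{TPN19}.

\begin{Lem}\label{le.crit}
Under the conditions of Theorem~\ref{th.approx}, the following are equivalent.
\begin{enumerate}
\item[(A)] Assertions (i)--(iii) of Theorem~\ref{th.main} hold.
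\item[(B)] $L_n^o\toD\NN(0,\Sigma)$ in probability.
\item[(C)] $(\wh S_nu|u)\toP\tau_u^2$ for every $u\in\K$.
\item[(D)] $\Delta_u(N_b,b)\to0$ for every $u\in\K$.
\end{enumerate}
\end{Lem}
\begin{proof}
Clearly (A) implies (B). By Theorem~\ref{th.approx}, $\E^\star e^{{\rm i}(L_n^o|u)}-e^{-(\wh S_nu|u)/2}\toP0$, so (B) implies (C).

Assume (C). By polarization, $\|\Pi(\wh S_n-\Sigma)\Pi\|_N\toP0$ for every nonrandom projection $\Pi$ of finite rank. Lemma~\ref{le.op}(i) and \eqref{eq.tail} then give $\|\wh S_n-\Sigma\|_N\toP0$. Assertions (i) and (iii), and the analogue of (iii) for $T^o_{n,m}$, follow from Theorem~\ref{th.approx}, \eqref{eq.W2} and \eqref{eq.PS}. Assertion (ii) follows from \eqref{eq.W1} and \eqref{eq.equiv}. So (C) implies (A).

Write $(\wh S_nu|u)=v_n-\bar y_n^2$, where $v_n$ and $\bar y_n$ are the averages of $y_{t,b}^2$ and $y_{t,b}$ over $t\le N_b$. With $z_{t,b}$ from Lemma~\ref{le.quad}, the average of the $z_{t,b}$ is $\sum_{s=1}^nw_s\xi_s$ with $0\le w_s\le\sqrt b/N_b$. Its variance is $O(nb/N_b^2)=o(1)$. As $\eps$ is arbitrary, $\|\bar y_n\|_2\to0$. Thus (C) says that $v_n\toP\tau_u^2$. Since $v_n\ge0$ and $\E v_n\to\tau_u^2$, this is equivalent to convergence in $L^1$, which is (D).
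\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Split $\{1,\dots,N_b\}$ into intervals of length $Kb$ and a shorter remainder. By stationarity,
\[
\Delta_u(N_b,b)\le\Delta_u(Kb,b)+\frac{Kb}{N_b}\big(\E y_{1,b}^2+\tau_u^2\big).
\]
So \eqref{eq.E} implies (D) of Lemma~\ref{le.crit} for every admissible $b$, and hence (A).

Conversely, suppose that \eqref{eq.E} fails. Then there are $u$, $\eps>0$ and integers $b_2<b_3<\dots$ with $\Delta_u(Kb_K,b_K)>\eps$ for all $K\ge2$. Put $n_K=(K+1)b_K-1$, and $b(n)=b_K$ for $n_K\le n<n_{K+1}$. This sequence is admissible, and $N_b=Kb_K$ at $n=n_K$. So (D) fails, and (B) fails for every admissible $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.suff}]
Grouping the indices $t\le Kb$ by their residue modulo $b$ and using stationarity,
\begin{equation}\label{eq.disj}
\Delta_u(Kb,b)\le\E\Big|\frac1K\sum_{i=0}^{K-1}y_{1+ib,b}^2-\tau_u^2\Big| .
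\end{equation}

Consider (a). We use the usual truncation argument for subsampling variances. The variables $y_{1,b}$ converge in law together with their second moments, so the $y_{1,b}^2$ are uniformly integrable. Given $\eps>0$, choose $M$ such that $g_{i,b}=\min(y_{1+ib,b}^2,M)$ satisfies $\E|y_{1,b}^2-g_{0,b}|\le\eps$ for all $b$. Put $\gamma(i)=\limsup_b|\Cov(g_{0,b},g_{i,b})|$.

Then $\gamma(i)\to0$. Otherwise there are $i_r\uparrow\infty$ and $b_r\uparrow\infty$ along which these covariances stay away from zero, and the choice $t_b=1+i_rb$ for $b_r\le b<b_{r+1}$ contradicts (a). By \eqref{eq.disj},
\[
\limsup_b\Delta_u(Kb,b)\le2\eps+\Big(\frac2K\sum_{i<K}\gamma(i)\Big)^{1/2},
\]
and \eqref{eq.E} follows.

Consider (b). The sequence $(L_n|u)$ is tight and has bounded variance, so it is bounded in $L^2$. Thus \eqref{eq.CLT} implies $\E(L_n|u)\to0$, and $y_{1,n}\toD\NN(0,\tau_u^2)$. The gap between the two blocks in (a) tends to infinity, so strong mixing makes them asymptotically independent. Hence (a) holds.

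Consider (c) and (d). Let $(\xi_t)$ be as in Lemma~\ref{le.quad} and write $z_i=z_{1+ib,b}$. Summability of the autocovariances gives $\Cov(z_i,z_j)\to\tau^2{\bf 1}_{\{i=j\}}$ for some $\tau\ge0$, and $|\tau-\tau_u|\le\eps$. We claim that
\begin{equation}\label{eq.chi}
\limsup_b\E\Big|\frac1K\sum_{i<K}z_i^2-\tau^2\Big|\le\tau^2\sqrt{2/K}.
\end{equation}
Under (d) this follows from $\Cov(z_i^2,z_j^2)=2\Cov(z_i,z_j)^2+O(1/b)$.

Under (c), a fixed time shift of $(\xi_t)$ is a causal function of the $\eps_t$, and $\sum_t\|\xi_t-\xi_t'\|_2<\infty$ by H\"older's inequality. The normalized partial sum process of such a sequence converges weakly to $\tau$ times a standard Brownian motion \cite{Han79,Wu05}. So $z_0,\dots,z_{K-1}$ converge to independent $\NN(0,\tau^2)$ variables, together with their second moments. This again gives \eqref{eq.chi}.

Both $|\tau^2-\tau_u^2|$ and $\limsup_b\E|y_{1,b}^2-z_0^2|$ are at most $\eps(2\tau_u+\eps)$. Combining \eqref{eq.disj} with \eqref{eq.chi} and letting $\eps\to0$ gives $\limsup_b\Delta_u(Kb,b)\le\tau_u^2\sqrt{2/K}$.
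\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.iff}]
(i) For fixed $b$, the mean ergodic theorem for Hilbert space valued sequences gives $r_n(b):=\E\|\wh S_n-\Co(Y_{1,b})\|_{HS}\to0$. Choose $\beta_n\le\sqrt n$ tending to infinity so slowly that $\max_{b\le\beta_n}r_n(b)\to0$. If $b\to\infty$ and $b\le\beta_n$, Lemma~\ref{le.basic}(i) gives (C) of Lemma~\ref{le.crit}, and hence (A). The bootstrap law then tends to $\NN(0,\Sigma)$, so consistency is equivalent to \eqref{eq.CLT}.

(ii) Strong mixing implies ergodicity, so \eqref{eq.CLT} is necessary by (i). It is sufficient by Proposition~\ref{pr.suff}(b) and Theorem~\ref{th.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.counter}]
We construct the squares $U_t=X_t^2$ first.

\emph{Blocks.} Let $M_0=1$, $n_0=0$, and let $\mu_0$ be the $\chi_1^2$ law. Suppose that an absolutely continuous law $\mu_{k-1}$ on $\R_+^{M_{k-1}}$ has been defined. Choose $n_k>n_{k-1}$ with $b(n_k)\ge2kM_{k-1}$ and put
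\[
\ell_k=M_{k-1}\big\lfloor b(n_k)/(2M_{k-1})\big\rfloor,\qquad M_k=4kn_k\ell_k .
\]
Then $\ell_k\ge kM_{k-1}$, $2\ell_k\le b(n_k)$ and $2\ell_k/b(n_k)\to1$. Let $\nu_k$ be the product of $M_k/M_{k-1}$ copies of $\mu_{k-1}$.

Divide a block of length $M_k$ into consecutive \emph{cells} of length $\ell_k$, and group these into $2kn_k$ consecutive \emph{pairs}. Let $s_i$ be the sign of the sum over the first cell of pair $i$ minus the sum over its second cell. Under $\nu_k$ the cells are i.i.d. Swapping the two cells of pair $i$ therefore preserves $\nu_k$ and reverses $s_i$, and the $s_i$ are independent symmetric signs. For $\theta=\pm1$ define the probability measures
\[
d\mu_k^\theta=\prod_{i=1}^{kn_k}(1+\theta s_{2i-1}s_{2i})\,d\nu_k,\qquad\mu_k=\tfrac12(\mu_k^{+1}+\mu_k^{-1}).
\]
The density of $\mu_k$ with respect to $\nu_k$ is $1$ plus a sum of products of at least four distinct signs. Let $f$ be bounded and invariant under the swap within pair $i$, for all but at most two indices $i$. Each of the products contains a sign whose swap leaves $f$ unchanged. Hence
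\begin{equation}\label{eq.swap}
\int f\,d\mu_k=\int f\,d\nu_k .
\end{equation}

\emph{The stationary sequence.} Let $\rho_k$ be the stationary law obtained by concatenating independent $\mu_k$-blocks and applying an independent shift that is uniform modulo $M_k$. Using $\nu_k$ instead of $\mu_k$ produces $\rho_{k-1}$.

An interval of length at most $2\ell_k$ meets at most two pairs. An arbitrary interval meets at most two pairs without containing them. Condition on the shift and apply \eqref{eq.swap} to one block at a time. It follows that $\rho_k$ and $\rho_{k-1}$ agree on windows of length $2\ell_k$, and that they give the same law to the sum over any interval.

By Kolmogorov's theorem there is thus a stationary sequence $(U_t)$ whose windows of length $2\ell_{k+1}$ follow $\rho_k$, for every $k$. Its partial sums have the same laws as under $\rho_0$, so $\sum_{t=1}^nU_t\sim\chi_n^2$. Since these sums have variance $2n$ for all $n$, the $U_t$ are uncorrelated.

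To prove ergodicity, let $f$ be a bounded function of $w$ consecutive coordinates, and average $\ell_{k+1}$ consecutive translates of $f$. For large $k$, the law of this average can be computed under $\rho_k$. Given the shift, its mean is $\E f$, because $M_k$ divides $\ell_{k+1}$. Its conditional variance is $O((M_k+w)/\ell_{k+1})\to0$. So the limit in Birkhoff's theorem is constant for every such $f$.

Put $X_t=\eps_t\sqrt{U_t}$, where the $\eps_t$ are i.i.d.\ symmetric signs independent of $(U_t)$. This process is ergodic, and $X_t\sim\NN(0,1)$. By sign symmetry and $\Cov(U_s,U_t)=0$ for $s\ne t$, its moments up to order four are those of Gaussian white noise. This proves (i).

\emph{The central limit theorem.} Here $\E L_n=0$ and $\K=\C$. By Lemma~\ref{le.quad} and the Cram\'er--Wold device, it suffices to prove a central limit theorem, with the limiting variance, for
\[
\xi_t=a_0(U_t-1)+\eta_t,\qquad\eta_t=\sum_{h=1}^qa_hX_tX_{t+h}.
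\]
Given $U=(U_t)$, the $\eta_t$ are centered and $q$-dependent. By the ergodic theorem, almost surely,
\[
\frac1n\Var\Big(\sum_{t\le n}\eta_t\,\Big|\,U\Big)=\frac1n\sum_{t\le n}\sum_{h=1}^qa_h^2U_tU_{t+h}\to\sum_{h=1}^qa_h^2,\qquad\sum_{t\le n}\E(|\eta_t|^3\mid U)=O(n).
\]
By the Lyapunov theorem for $q$-dependent variables \cite{Ore58}, the conditional law of $n^{-1/2}\sum_{t\le n}\eta_t$ tends to $\NN(0,\sum_{h\ge1}a_h^2)$. The remaining part of the sum is a function of $U$ and tends in law to $\NN(0,2a_0^2)$. The two parts are therefore asymptotically independent, and (ii) follows.

\emph{Failure of the bootstrap.} Let $W\equiv1$ and $u=1$, so that $\tau_u^2=2$. Every $m$ is admissible in dimension one. Take $n=n_k$ and $\ell=\ell_k$, and put $z_t=(2\ell)^{-1/2}\sum_{s=t}^{t+2\ell-1}(U_s-1)$. Since the $U_s$ are uncorrelated and $2\ell/b\to1$, Lemma~\ref{le.quad} gives $\|y_{t,b}-z_t\|_2\to0$. If the bootstrap were consistent, Lemma~\ref{le.crit} would yield
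\begin{equation}\label{eq.contra}
\E|V_k-2|\to0,\qquad V_k=N_b^{-1}\sum_{t\le N_b}z_t^2 .
\end{equation}
As $n\le2\ell_{k+1}$, we may compute under $\rho_k$. Realize $\rho_k$ by drawing the shift and one sign $\theta$ for each block. Let $\Omega_k$ be the event that $\{1,\dots,n\}$ lies in a single block and that this block has $\theta=1$. Then $P(\Omega_k)\to1/2$.

Condition on $\Omega_k$ and on the shift. The window defining $z_t$ consists of the last $2\ell-a$ entries of some pair $i$ and the first $a$ entries of pair $i+1$, where $0\le a<2\ell$. Let $S'$ and $S''$ be the centered sums over these two parts. Relative to $\nu_k$, the two pairs have joint density $1+s_is_{i+1}$ if $i$ is odd, and density $1$ if $i$ is even.

Put $p(a)=\E_{\nu_k}(S''s_{i+1})$. The sum over a whole pair is invariant under its swap, so $\E_{\nu_k}(S's_i)=-p(a)$. Under $\nu_k$ the two pairs are independent and their signs are centered. Hence the conditional mean of $z_t^2$ equals
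\[
2-{\bf 1}_{\{i\text{ odd}\}}\,p(a)^2/\ell .
\]
With independent $\chi^2_\ell$ variables $A$ and $B$, we have $p(\ell)=\frac12\E|A-B|\sim\sqrt{2\ell/\pi}$. The Cauchy--Schwarz inequality gives $|p(a)-p(\ell)|\le\sqrt{2|a-\ell|}$. So for large $k$, $p(a)^2/\ell\ge1/8$ whenever $|a-\ell|\le\ell/16$.

Since $N_b/\ell\to\infty$, the proportion of $t\le N_b$ with $i$ odd and $|a-\ell|\le\ell/16$ tends to $1/32$, uniformly in the shift. Therefore $\limsup_k\E(V_k\mid\Omega_k)\le2-1/256$. This contradicts \eqref{eq.contra}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.range}]
First let $b$ be inadmissible. We use real white noises of variance one, so that all covariance operators are numbers and $\Sigma_1=2$. Here $L_n^o=(S_m^o/S^\star_{1,m})^{1/2}L_n^\star$. If $\Sigma>0$, Lemma~\ref{le.basic}(ii) shows that convergence to $\NN(0,\Sigma)$ requires $S^+_{2,m}\toP\Sigma-2$.

Suppose that $b/n\ge\delta>0$ along a subsequence. Take Gaussian white noise, for which $\Sigma=2$. By Jensen's inequality, $\E\Lambda_b(\wt\F)\ge2+o(1)$. By Lemma~\ref{le.quad}, the average of the $Y_{t,b}$ equals $\sum_{s\le n}w_s(X_s^2-1)$ up to $o(1)$ in $L^2$, where $\sum_sw_s=\sqrt b$. Its variance is thus at least $2b/n+o(1)$. Hence $\E\wh S_n\le2-2\delta+o(1)$ and $\E S^+_{2,m}\le-2\delta+o(1)$. The $Y_{t,b}$ and the periodograms are Gaussian quadratic forms with bounded second, and hence fourth, moments. So $S^+_{2,m}$ is bounded in $L^2$ and cannot tend to zero in probability.

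Suppose that $b=b_0$ along a subsequence. Let $\eps_t$ be standard normal and let $\eta_t,\eta_t'$ be symmetric signs, all independent. Consider
\[
X_t=\eps_t\sqrt{1+(\eta_t+\eta_{t-b_0})/2}\qquad\text{and}\qquad X_t=\eps_t\sqrt{1+(\eta_t+\eta_t')/2}.
\]
These processes have the same $b_0$-dimensional marginals. By the ergodic theorem, $S^+_{2,m}$ has the same limit for both along the subsequence. The two values of $\Sigma=\sum_h\Cov(X_0^2,X_h^2)$ are positive and differ by $1/2$. So the bootstrap fails for at least one of the processes.

Finally let $b$ be admissible and $m=m_0<\infty$ along a subsequence. Let the $X_t$ be i.i.d.\ in $\R^{m_0+1}$ with independent symmetric coordinates $\pm\sqrt{\sigma_r}$, where $\sigma_1>\dots>\sigma_{m_0+1}>0$. For $u=e_{m_0+1}\otimes e_{m_0+1}$ we have $(\Sigma u|u)=0$, because the square of the last coordinate is constant, while $(\Sigma_1u|u)=2\sigma_{m_0+1}^2$. Since $\wh\Gamma_0\toP\Gamma_0$, also $\RR u\toP0$. The element $T^o_{n,m}$ lies in the range of $\RR$, and $\E^\star\|T^o_{n,m}\|_{HS}^2\le\tr S_m^o=O_P(1)$. Thus
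\[
(L_n^o|u)=(T^o_{n,m}|\RR u)+(L_n^\star|u-\RR u)\toD\NN(0,2\sigma_{m_0+1}^2)
\]
in probability along the subsequence, whereas the correct limit is degenerate.
\end{proof}

\end{document}
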